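\documentclass{lms}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\np{{\mathrm{NP}}}
\newcommand\npco{{\mathrm{NP}\cap\mathrm{coNP}}}
\newcommand\neco{{\mathrm{NE}\cap\mathrm{coNE}}}
\newcommand\subexp{{\mathrm{SUBEXP}}}
\newcommand\nn{{\{0,1\}^n}}
\newcommand\kk{{\{0,1\}^k}}
\newcommand\Err{{\mathbf{Err}}}
\newcommand\Cert{{\mathbf{Cert}}}
\newcommand\Pair{{\mathbf{Pair}}}
\newcommand\FF{{\mathcal F}}

\title[Certifying lower bounds]%
{On the hardness of certifying proof complexity lower bounds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\classno{03F20 (primary), 68Q15 (secondary).}

\begin{document}
\maketitle

\begin{abstract}
Kraj\'{\i}\v{c}ek \cite{Kra-hard} proved that if an exponentially hard one-way
permutation exists, then the errors of a certain $(\npco)/\mathrm{poly}$
algorithm on $k$-bit inputs cannot be found in time $2^{O(k)}$. Consequently
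neither can a formula on which a given non-deterministic circuit fails to
define TAUT. His proof uses the Nisan-Wigderson generator and an unprovability
theorem in bounded arithmetic.

We prove the theorem in a few lines, by means of an algorithm that ignores its
input. The only outside fact used is that circuits simulate Turing machines.
The proof needs just worst-case hardness of the permutation, and it gives the
lower bound for every large $k$.
\end{abstract}

By a {\bf proof system} one means, following Cook and Reckhow \cite{CR}, a
polynomial time verifier for which exactly the propositional tautologies have
proofs. Once the sizes of formulas and of proofs are fixed, such a verifier
becomes a non-deterministic circuit. Small circuits of this kind are expected
to go wrong, either by accepting a falsifiable formula or by missing a
tautology. Kraj\'{\i}\v{c}ek \cite{Kra-hard} asked how difficult it is to
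exhibit the offending formula, and named this search task $\Cert$.

His main theorem \cite[Thm.4.1]{Kra-hard} concerns a related task $\Err$: given
the truth table of a language $L$ on $k$-bit strings and an advice string $w$,
find an input on which a fixed $\npco$ algorithm with advice $w$ disagrees with
$L$. The theorem says that, for a suitable algorithm, this cannot be done in
polynomial time if an exponentially hard one-way permutation exists. The lower
bounds for $\Cert$ and for a task about disjoint $\np$ pairs are derived from it.

The algorithm chosen in \cite{Kra-hard} computes the bits of the
Nisan-Wigderson generator \cite{NW}, with the seed as its advice. A solver for
$\Err$ is converted into a true universal sentence, and this contradicts an
unprovability theorem from \cite{Kra-nwg}. That theorem carries the weight of
the argument. It rests on an analysis of interactive computations against a
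function hard on average, and the function is supplied by the Goldreich-Levin
theorem \cite{GL}. The same technique underlies later unprovability results
(cf.\cite{PS,LO}).

\bigskip

We shall use none of these tools. Our algorithm disregards its input $x$ and
outputs a hard function $f(w)$ of its advice. An error is then any $x$ with
$L(x)\neq f(w)$, so whoever finds one can read $f(w)$ off the truth table of
$L$. As $w$ may be polynomially longer than $x$, time $2^{O(k)}$ is too little
for that.

The device of a circuit that ignores its input is not new. Chen, Li and Oliveira
\cite[L.3.1]{CLO} used it to show that an exponential time refuter for an $\np$
language against co-nondeterministic circuits of size $2^{n^\delta}$ would put
$\np$ into subexponential time. This is the closest earlier work, and our
Theorem \ref{cert} on $\Cert$ is their argument run with a fixed polynomial
size bound. Their lemma does not give the theorem on $\Err$, where the solver
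has to cope with just one $\npco$ algorithm and $L$ need not be in $\np$. Our
contribution is to show that the device proves this theorem in full. Two steps
of their reduction disappear in the process. No circuit has to be compiled for
the refuter, since the hard instance is itself the advice, and $L$ does not
have to be decided, since its table is part of the input.

\bigskip

Section \ref{tasks} recalls the two tasks and Section \ref{prel} the hypothesis.
The main theorem and the bound for $\Cert$ are proved in Section \ref{main}, and
the result on disjoint pairs in Section \ref{pairs}. It is remarked in
\cite{Kra-hard} that the original argument extends to interactive computations.
Section \ref{st}, on which nothing earlier depends, obtains this extension too
from a worst-case hypothesis. Section \ref{rema} discusses how far the
hypotheses are necessary.

\section{The search tasks $\Err$ and $\Cert$}
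\label{tasks}

The definitions in this section are those of \cite{Kra-hard}. We identify a
language with its characteristic function.

A {\bf triple} $\FF=(F_0,F_1,c)$ consists of two polynomial time predicates and
a constant $c\geq 1$ with the following property. Whenever $|w|\le |x|^c$,
exactly one $a\in\{0,1\}$ satisfies
\begin{equation}\label{triple}
\exists y\,(|y|\le |x|^c)\ F_a(x,y,w)\ .
\end{equation}
We denote this $a$ by $\FF(x,w)$. It is the answer of an $\npco$ algorithm on
input $x$ with advice $w$.

For $L\in\neco$ let $L_k$ be the truth table of $L$ on $\kk$. The set of these
tables is in $\np$. Fix an $\np$ definition of it; then each $L_k$ has a witness
$v$ of length $2^{O(k)}$. The {\bf search task} $\Err(L,\FF)$ is:
\begin{itemize}
\item input: $1^{(k)}$, the table $L_k$, a witness $v$ for it, and a string $w$
with $|w|\le k^c$;
\item required output: $x\in\kk$ such that $\FF(x,w)\neq L(x)$.
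\end{itemize}
The input has length $2^{O(k)}$, so a polynomial time algorithm for this task
runs in time $2^{O(k)}$.

Formulas of size $k$ are identified with their $k$-bit codes. For a constant
$c\geq1$ the {\bf search task} $\Cert(c)$ is:
\begin{itemize}
\item input: $1^{(k)}$ and a circuit $D(x,y)$ of size at most $k^{c^2}$, with
$k$ variables $x$ and $k^c$ variables $y$;
\item required output: a size $k$ formula $\varphi$ such that either $\varphi$
is falsifiable and $D(\varphi,y)$ is satisfiable, or $\varphi$ is a tautology
and $D(\varphi,y)$ is unsatisfiable.
\end{itemize}

\section{Complexity preliminaries}
\label{prel}

We use the standard fact that a computation of time $T$ on inputs of a fixed
length at most $T$ can be performed by a circuit of size $T^{O(1)}$.

An {\bf exponentially hard one-way permutation} is a polynomial time function
$h$ that permutes each $\nn$ and has the following property for some
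$\epsilon>0$: for all large $n$, no circuit of size at most $2^{n^\epsilon}$
inverts $h$ on more than a $2^{-n^\epsilon}$ fraction of $\nn$. We need only
that no such circuit inverts $h$ on all of $\nn$.

Given such $h$, split any string $w$ into two halves $u$ and $e$ of equal
length, dropping the last bit if $|w|$ is odd, and put
\[
f(w)\ :=\ h^{-1}(u)\cdot e\ ,
\]
the inner product modulo $2$. The string $h^{-1}(u)$ witnesses the value
$f(w)$, so $f$ is an $\npco$ function. It is the predicate of \cite{GL}, but we
need only its worst-case hardness, which is immediate.

\begin{lemma}\label{hard}
For all large $n$, no circuit of size at most $2^{n^\epsilon/2}$ computes $f$
on $\{0,1\}^{2n}$.
\end{lemma}

\begin{proof}
If $e$ is the $i$-th unit vector, then $f(ue)$ is the $i$-th bit of $h^{-1}(u)$.
So $n$ copies of such a circuit would invert $h$ on $\nn$, in total size less
than $2^{n^\epsilon}$.
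\end{proof}

\section{The hardness of tasks $\Err$ and $\Cert$}
\label{main}

The following statement contains \cite[Thm.4.1]{Kra-hard}, which asserts failure
for infinitely many $k$.

\begin{theorem}\label{err}
If an exponentially hard one-way permutation exists, then there is a triple
$\FF$ with the following property. For every $L\in\neco$, every deterministic
polynomial time algorithm $\mathcal A$ and every sufficiently large $k$, the
algorithm $\mathcal A$ fails to solve $\Err(L,\FF)$ on some input with
parameter $k$.
\end{theorem}

\begin{proof}
Take an integer $c>1/\epsilon$. With $u$ and $e$ the halves of $w$, define
\[
F_a(x,y,w)\ :=\ [\,h(y)=u\ \wedge\ y\cdot e=a\,]\ .
\]
Exactly one $y$ satisfies $h(y)=u$, and it has $|y|\le|w|$. Hence
$\FF=(F_0,F_1,c)$ is a triple, and $\FF(x,w)=f(w)$ regardless of $x$.

Suppose that $\mathcal A$ is correct on all inputs with parameter $k$. Put
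$n:=\lfloor k^c/2\rfloor$ and fix a witness $v$ for $L_k$. For every
$w\in\{0,1\}^{2n}$ the output $x$ of $\mathcal A$ satisfies $L(x)\neq f(w)$,
that is,
\begin{equation}\label{key}
f(w)\ =\ 1-L\bigl({\mathcal A}(1^{(k)},L_k,v,w)\bigr)\ .
\end{equation}
With $L_k$ and $v$ hard-wired, the right-hand side is a time $2^{O(k)}$
computation followed by a look-up in a table of $2^k$ bits. So $f$ has a circuit
of size $2^{O(k)}$ on $\{0,1\}^{2n}$. But $n^\epsilon=\Omega(k^{c\epsilon})$ and
$c\epsilon>1$, so for large $k$ this contradicts Lemma \ref{hard}.
\end{proof}

The proof applies equally to circuits of size $2^{O(k)}$ in place of
$\mathcal A$. Note also that all the inputs it uses do have solutions, provided
$L$ is not constant on $\kk$.

\bigskip

For $\Cert$ it is enough to have a hard language in $\np$. Let $\subexp$ be the
intersection of the classes $\mathrm{DTIME}(2^{n^\gamma})$ over all $\gamma>0$.
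By Lemma \ref{hard} the $\np$ language $f^{-1}(1)$ is not in $\subexp$, and so
the next statement contains \cite[Cor.4.2]{Kra-hard}.

\begin{theorem}\label{cert}
If $\np\not\subseteq\subexp$, and in particular if an exponentially hard
one-way permutation exists, then for some $c\geq 1$ no deterministic time
$2^{O(k)}$ algorithm solves $\Cert(c)$ for all large $k$.
\end{theorem}

\begin{proof}
Take $K\in\np\setminus\mathrm{DTIME}(2^{n^\gamma})$. For some constant $b$,
from any $w$ of length $n\geq 2$ we can compute in polynomial time a circuit
$V_w(y)$, with at most $n^b$ inputs and gates, that is satisfiable iff
$w\in K$. Take an integer $c>\max(1,b/\gamma)$ and put
$k:=\lceil n^{b/c}\rceil$. After adding idle variables, $D(x,y):=V_w(y)$ is an
input to $\Cert(c)$, as its size is at most $k+2k^c\le k^{c^2}$.

If $w\in K$, every solution for $D$ is falsifiable. If $w\notin K$, every
solution is a tautology. The truth table of a solution tells these cases apart.
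A time $2^{O(k)}$ solver would therefore decide $K$ in time $2^{O(n^{b/c})}$,
contrary to the choice of $K$.
\end{proof}

\section{Disjoint pairs}
\label{pairs}

Let $(A,B)$ and $(U,V)$ be two pairs of disjoint sets. The {\bf search task}
$\Pair^{A,B}_{U,V}(c)$ of \cite{Kra-hard} is:
\begin{itemize}
\item input: $1^{(k)}$ and a multi-output circuit $C$ with $k$ inputs and of
size at most $k^c$;
\item required output: $x\in\kk$ such that either $x\in A$ and $C(x)\notin U$,
or $x\in B$ and $C(x)\notin V$.
\end{itemize}
We obtain \cite[Thm.7.1]{Kra-hard} without its assumption that $A\in\neco$.

\begin{theorem}
If an exponentially hard one-way permutation exists, then there are disjoint
$\np$ sets $U,V$ and $c'\geq1$ such that, for all disjoint $A,B$, no
deterministic time $2^{O(k)}$ algorithm solves $\Pair^{A,B}_{U,V}(c')$ for all
large $k$.
\end{theorem}

\begin{proof}
Let $c$ and $n$ be as in the proof of Theorem \ref{err}, and put
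$U:=f^{-1}(1)$, $V:=f^{-1}(0)$ and $c':=c+1$. For $w\in\{0,1\}^{2n}$ give the
solver the constant circuit with value $w$. Its answer $x$ lies in $B$ if
$f(w)=1$, and in $A$ if $f(w)=0$. Thus $f(w)=1-A(x)$. As with (\ref{key}), this
yields a circuit of size $2^{O(k)}$ for $f$, contradicting Lemma \ref{hard}.
\end{proof}

\section{Student-Teacher computations}
\label{st}

In the interactive model of \cite{KPT,KPS} a polynomial time {\bf student}
receives an input to $\Err(L,\FF)$ and proposes strings $x_1,x_2,\dots\in\kk$,
one per round. The play ends when a proposal is a solution. Otherwise the
{\bf teacher} replies to $x_j$ with a witness $y$ for (\ref{triple}) with
$x=x_j$ and $a=L(x_j)$, and the student may use it in later rounds. The student
{\bf solves the task in $t$ rounds} if, on every input and against every
teacher, the play ends by round $t$.

The triple of Theorem \ref{err} is useless here, because the first reply
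reveals $f(w)$. We shall put many instances into the advice, so that each new
proposal depends on one that has not yet been revealed. The polynomial set
system below is that of \cite{NW}, and the step of fixing the rest of the advice
together with the teacher's replies comes from \cite{NW,Kra-nwg}. To get by with
worst-case hardness we use the following standard consequence of the minimax
theorem (cf.\ Lipton and Young \cite{LY}).

\begin{lemma}\label{minmax}
Let $g:\nn\to\{0,1\}$, $s\geq n$ and $0<\eta<1$. Either $g$ has a circuit of
size $O(ns/\eta^2)$, or there is a distribution $\mu$ on $\nn$ such that
${\mathbf E}_{u\sim\mu}(-1)^{C(u)+g(u)}\le\eta$ for all circuits $C$ of size at
most $s$.
\end{lemma}

\begin{proof}
If there is no such $\mu$, the minimax theorem gives a random circuit of size at
most $s$ that is correct on each $u$ with probability above $(1+\eta)/2$. By
Hoeffding's inequality, the majority of $\lceil 2n/\eta^2\rceil$ independent
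samples errs on a given $u$ with probability less than $2^{-n}$. Hence some
choice of the samples is correct on all $u$.
\end{proof}

By Lemma \ref{hard}, the hypothesis of the next theorem holds if an
exponentially hard one-way permutation exists.

\begin{theorem}\label{inter}
Let $g$ be an $\npco$ function and $\gamma>0$. Assume that for infinitely many
$n$ no circuit of size $2^{n^\gamma}$ computes $g$ on $\nn$. Then there is a
triple $\FF$ such that for no $L\in\neco$ does a polynomial time student solve
$\Err(L,\FF)$ in $k$ rounds for all large $k$.
\end{theorem}

\begin{proof}
For $x\in\kk$ with $k\geq2$, let $q\le 2k^2$ be the least prime above $k^2$. Let
$J_x\subseteq{\mathbf F}_q^2$ be the graph of the polynomial over
${\mathbf F}_q$ whose coefficients are the bits of $x$. Each graph has $q$
points and two distinct graphs share fewer than $k$. So no $J_x$ is covered by
$k-1$ of the others.

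Fix an integer $b\geq 3/\gamma$. Read from the beginning of $w$ blocks $u_i$,
$i\in{\mathbf F}_q^2$, each of length $\min(k^b,\lfloor |w|/q^2\rfloor)$. Let
$F_a(x,y,w)$ say that $y$ lists the values $g(u_i)$ for $i\in J_x$, each with an
$\np$ witness, and that their sum modulo $2$ is $a$. Choose $c$ so that $k^c$
bounds both $q^2k^b$ and the lengths of these lists for all $k\geq 2$. For $k<2$
let $F_0$ be true and $F_1$ false. This is a triple, and for $k\geq 2$
\[
\FF(x,w)\ =\ \bigoplus_{i\in J_x} g(u_i)\ .
\]

Take a large $n$ at which $g$ is hard, and put $k:=\lceil n^{1/b}\rceil$,
$s:=2^{k^2}$ and $\eta:=2^{-3k^2}$. Then $ns/\eta^2=2^{O(n^{2\gamma/3})}$, so
Lemma \ref{minmax} provides a distribution $\mu$. Fix a witness $v$ for $L_k$
and let $w$ consist of $q^2$ independent samples from $\mu$. Let the teacher
always use the lexicographically first witness for each $g(u_i)$.

Suppose that a student always succeeds within $k$ rounds. A repeated proposal
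gets the same reply and can be skipped, so we may assume that the proposals are
distinct. For a sequence $\sigma=(x_1,\dots,x_j)$ of distinct $k$-bit strings,
$1\le j\le k$, define a random variable $Z_\sigma$. It is $0$ unless the play
begins with the proposals $\sigma$. If it does, $Z_\sigma$ is $1$ when $x_j$ is
a solution and $-1$ when it is not.

\medskip\noindent
{\bf Claim:} {\em ${\mathbf E}\,Z_\sigma\le\eta$ for every $\sigma$.}
\medskip

Pick $i\in J_{x_j}$ outside $J_{x_1}\cup\dots\cup J_{x_{j-1}}$, and fix all
blocks except $u:=u_i$. This determines whether $x_1,\dots,x_{j-1}$ are
solutions. If one of them is, then $Z_\sigma=0$. Otherwise the replies to them
are determined as well. Hard-wiring these replies, we get a circuit of size
$2^{O(k)}$ that decides from $u$ whether the play begins with $\sigma$.
Moreover, $x_j$ is a solution iff $g(u)=\beta$, for a fixed bit $\beta$. For
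$a=0,1$ let $C_a(u)$ be $\beta$ if the play begins with $\sigma$, and $a$ if it
does not. Both circuits have size at most $s$, and $Z_\sigma$ is the average of
$(-1)^{C_0(u)+g(u)}$ and $(-1)^{C_1(u)+g(u)}$. The claim follows from the choice
of $\mu$ by averaging over the fixed blocks.

\medskip

Now bet on the student, doubling the stake in each round. If the play ends in
round $t$, then
\[
\sum_\sigma 2^{|\sigma|-1}Z_\sigma\ =\ 2^{t-1}-(1+2+\dots+2^{t-2})\ =\ 1\ .
\]
There are at most $2^{k^2+1}$ sequences $\sigma$. Taking expectations gives
$1\le 2^{k^2+k}\eta<1$, a contradiction.
\end{proof}

\section{Concluding remarks}
\label{rema}

If a solver is required to work only on inputs that have a solution, the
hypothesis of Theorem \ref{cert} is exactly the right one. The inputs used in
its proof have solutions as soon as both tautologies and falsifiable formulas
of size $k$ exist, so the lower bound persists. Conversely, if
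$\np\subseteq\subexp$, then for each $c$ the satisfiability of $D(\varphi,y)$
can be tested in time $2^{O(k)}$. Trying all $\varphi$ then finds a solution to
$\Cert(c)$ in time $2^{O(k)}$ whenever there is one.

The situation for $\Err$ is similar. If no function $g$ as in Theorem
\ref{inter} exists, then for every triple the value $\FF(x,w)$ has circuits of
size $2^{O(k)}$. By trying all $x$, circuits of size $2^{O(k)}$ then solve
$\Err(L,\FF)$ on all inputs that have a solution.

The paper \cite{Kra-hard} also shows, under a conjecture about the proof
complexity of the Nisan-Wigderson generator, that $\Cert$ and a further task
{\bf Find} have inputs with no solution at all. Those results do not depend on
the theorem reproved here and we have not treated them. Nor does our argument
reprove the unprovability theorem of \cite{Kra-nwg}, which is a statement about
that particular generator. It shows that the hardness of $\Err$, $\Cert$ and
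$\Pair$ can be established without it.

\end{document}
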